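\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Notation}{Notation}

\title{\bf The geography of minimal surfaces of general type with canonical map of degree 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every pair of integers $(p_g,K^2)$ with $p_g\ge 4$ and $4p_g-6\le K^2\le 8p_g-6$ is realized by a regular minimal surface of general type whose canonical map has degree $4$. In particular every real number in $[4,8]$ is a limit of slopes $K^2/\chi$ of such surfaces; only countably many limits were known. For canonical maps that are bidouble covers, we prove that the set of limits is exactly $[4,8]$.
\end{abstract}

{\footnotesize
\noindent\textbf{Mathematics Subject Classification (2020):} 14J29.\\
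\textbf{Key words:} Surface of general type, Canonical map, Geography, Bidouble cover.\par}

\section{Introduction}

Let $X$ be a minimal complex surface of general type whose canonical map $\varphi_{|K_X|}$ is generically finite, of degree $d$. Beauville \cite{Be} and Xiao \cite{Xi} proved that $d\le 8$ when $p_g(X)$ is large, and there are families with unbounded $p_g$ for $d=2,4,6,8$. The geographical problem asks which invariants occur for a given $d$. For $d=4$, the canonical image has degree at least $p_g-2$, so the Bogomolov--Miyaoka--Yau inequality gives
\begin{equation}\label{bounds}
4\chi(\mathcal O_X)-12\le 4p_g(X)-8\le K_X^2\le 9\chi(\mathcal O_X).
\end{equation}
A \emph{limit slope} of a class of surfaces is a limit of $K^2/\chi$ along a sequence in the class with $\chi\to\infty$. By (\ref{bounds}), the limit slopes for $d=4$ lie in $[4,9]$.

Mendes Lopes and Pardini \cite[Question 5.6]{MP} asked for the limit slopes of a class of surfaces with $d=2$, and Fallucca and Pignatelli \cite{FP} studied the problem for $d=4$. The values $4$ and $8$ appear among the quadruple Galois canonical covers of surfaces of minimal degree, classified by Gallego and Purnaprajna \cite{GP}. In \cite{FP} countably many values between $20/3$ and $8$ are obtained. Recently Doroth\'ee and Gallego \cite{DG} enlarged this set to all the numbers $8l/(l+1)$ with $l\ge 2$ an integer. As far as we know, no other limit slopes have been found.

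We solve the geographical problem for $d=4$ in the region $K^2\le 8\chi$, up to two strips of bounded width along its sides.

\begin{Theorem}\label{main}
Let $p,k$ be integers with $p\ge 4$ and
\[
4p-6\le k\le 8p-6 .
\]
Then there is a minimal surface of general type $X$ with $p_g(X)=p$, $q(X)=0$ and $K_X^2=k$ whose canonical map has degree $4$.
\end{Theorem}

We call the canonical map \emph{bidouble} if the extension of function fields that it defines is Galois with group $\mathbb Z_2^2$. The quadruple covers of \cite{DG} mentioned above are of this kind. For this class we determine all the limit slopes.

\begin{Theorem}\label{slopes}
A minimal surface of general type with bidouble canonical map satisfies $K^2\le 8\chi+8$. The set of limit slopes of these surfaces is the interval $[4,8]$.
\end{Theorem}

We do not decide whether there are limit slopes in $(8,9]$ for canonical maps of degree $4$ that are not bidouble.

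Theorem \ref{main} comes from two constructions:
\[
\begin{tabular}{|c|c|c|}
\hline
range of $k$ & surfaces & section\\ \hline
$4p-6\le k\le 5p-3$ & $\mathbb Z_2^2$-covers of blow-ups of $\mathbb P^1\times\mathbb P^1$ & \ref{C1}\\ \hline
$5p-2\le k\le 8p-6$ & quotients of products of curves by $S_3\times\mathbb Z_2$ & \ref{C2}\\ \hline
\end{tabular}
\]
In both, a single irreducible representation of the group accounts for all the holomorphic $2$-forms. This is a standard way of making the canonical map factor (see \cite[\S3.2]{MP}). Changing the invariants by imposing singular points on a branch locus is the method of Persson \cite{Pe}. It was developed for bidouble covers by Catanese \cite{Ca}, and used for canonical maps of degree $8$ by Nguyen Bin \cite{Ng}. Here the number of imposed points grows linearly with $p_g$, and this is what moves the slope. The upper bound in Theorem \ref{slopes} is proved in Section \ref{upper}.

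\section{$\mathbb Z_2^2$-coverings}

We use the following facts from \cite{Pa} and \cite{Ca}. Linear equivalence is denoted by $\equiv$.

\begin{Proposition}\label{cover}
Let $Y$ be a smooth projective rational surface. Let $D_1,D_2,D_3$ be smooth divisors such that $D=D_1+D_2+D_3$ is reduced with normal crossings. Let $L_1,L_2,L_3$ be nontrivial divisor classes with $2L_i\equiv D-D_i$. Then there is a $\mathbb Z_2^2$-cover $f\colon X\to Y$ branched on $D$, with $X$ smooth and connected, such that
\begin{align*}
2K_X&\equiv f^*(2K_Y+D), & K_X^2&=(2K_Y+D)^2,\\
H^0(K_X)&\cong\bigoplus_{i=1}^3H^0(K_Y+L_i), & \chi(\mathcal O_X)&=4+\frac12\sum_{i=1}^3L_i(L_i+K_Y).
\end{align*}
The $i$-th summand of $H^0(K_X)$ defines the system $f^*|K_Y+L_i|+\frac12f^*D_i$.
\end{Proposition}

\begin{Notation}
A point has type $(k_1,k_2,k_3)$ if it is an ordinary multiple point of $D$ at which $D_i$ has multiplicity $k_i$.
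\end{Notation}

We will start from divisors having points of the four types listed below. Blow up such a point, with exceptional curve $E$, and replace each $D_i$ by its strict transform. For the type $(3,1,0)$, also add $E$ to $D_3$. The relations $2L_i\equiv D-D_i$ then hold on the blow-up, where each new class is the pullback of the old one minus the multiple of $E$ shown in the table.
\begin{equation}\label{table}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
type & $L_1$ & $L_2$ & $L_3$ & $2K+D$ & $K+L_3$\\ \hline
$(3,1,0)$ & $0$ & $1$ & $2$ & $1$ & $1$\\ \hline
$(2,2,0)$ & $1$ & $1$ & $2$ & $2$ & $1$\\ \hline
$(1,1,1)$ & $1$ & $1$ & $1$ & $1$ & $0$\\ \hline
$(0,2,0)$ & $1$ & $0$ & $1$ & $0$ & $0$\\ \hline
\end{tabular}
\end{equation}
The number $\frac12\sum L_i(L_i+K)$ drops by $1$ for the first two types and is unchanged for the last two.

\section{Constructions}

\subsection{Construction 1}\label{C1}

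This construction gives the lower range of Theorem \ref{main} and the existence part of Theorem \ref{slopes}.

\subsubsection{Construction and computation of invariants}

Fix integers $l,m\ge 1$, $n\ge 0$, $\varepsilon\in\{0,1\}$ and $s\in\{0,1,2\}$. Put $\nu=n+\varepsilon$ and $b=2m+3-n$, and assume
\begin{equation}\label{cond}
\nu\le m,\qquad 2\nu\le b .
\end{equation}
Let $(t,u)$ be affine coordinates on $\mathbb P^1\times\mathbb P^1$. Write $\Gamma$ for the class of the lines $t=\mathrm{const}$ and $\Delta$ for the class of the lines $u=\mathrm{const}$. Choose distinct lines
\[
\Gamma_1,\dots,\Gamma_n,\Gamma',\Gamma''\in|\Gamma|,\qquad \Delta_0,\dots,\Delta_{2l+1}\in|\Delta|,
\]
none of them at infinity, with $\Delta_0=\{u=0\}$. Set $\Phi=\Gamma_1+\dots+\Gamma_n+\varepsilon\Gamma'$. We mark the following points:
\[
P_i=\Gamma_i\cap\Delta_0\ \ (1\le i\le n),\qquad
P''_j=\Gamma''\cap\Delta_j\ \ (1\le j\le s),
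\]
and also $P'=\Gamma'\cap\Delta_0$ if $\varepsilon=1$.

Let $B$ be a general member of the subsystem of $|2\Delta+b\Gamma|$ spanned by
\[
2\Delta_0+\Gamma''+|(b-1)\Gamma|
\quad\text{and}\quad
2\Phi+\sum_{j=1}^s\Delta_j+|(2-s)\Delta+(b-2\nu)\Gamma| .
\]
Both systems are nonempty by (\ref{cond}), and the base points of their span are exactly the marked points. By Bertini's theorem, away from these points $B$ is smooth, is transversal to the chosen lines, and avoids their intersections.

Translate the coordinates so that a given marked point is the origin. At $P_i$ and at $P'$ the curve $B$ has equation $Au^2+A't^2=0$, and at $P''_j$ it has equation $At+A'u=0$, where $A,A'$ are units. Thus $B$ has a node at $P_i$ and at $P'$, it is smooth at $P_j''$, and none of its branches at these points is tangent to a ruling.

Now take
\[
D_1=B+\sum_{i=1}^n\Gamma_i,\qquad D_2=\Gamma'+\sum_{j=0}^{2l+1}\Delta_j,\qquad D_3=\Gamma'' .
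\]
Since $b+n=2m+3$, the relations $2L_i\equiv D-D_i$ hold with
\[
L_1\equiv(l+1)\Delta+\Gamma,\quad L_2\equiv\Delta+(m+2)\Gamma,\quad L_3\equiv(l+2)\Delta+(m+2)\Gamma .
\]
The points $P_i$, $P'$, $P''_j$ have types $(3,1,0)$, $(2,2,0)$, $(1,1,1)$ respectively, and all other singular points of $D$ are nodes. The curve $B$ meets $\Gamma_i$ only at $P_i$. So the only unmarked singular points of the individual $D_i$ are the unmarked points $\Gamma'\cap\Delta_j$, which have type $(0,2,0)$.

Let $Y$ be the blow-up of the marked points and of the points of type $(0,2,0)$. Denote by $E_i,E',E''_j$ the exceptional curves over $P_i,P',P''_j$. From now on $D_i$ and $L_i$ are the divisors on $Y$ described in Section 2, and $\Gamma,\Delta$ also denote their pullbacks. Proposition \ref{cover} gives a smooth cover $f\colon X\to Y$. By (\ref{table}),
\begin{align*}
N:=2K_Y+D&\equiv 2l\Delta+(2m+1)\Gamma-\sum E_i-2\varepsilon E'-\sum E''_j,\\
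K_Y+L_3&\equiv l\Delta+m\Gamma-\sum E_i-\varepsilon E' .
\end{align*}

The class $N$ is pulled back from the blow-up of the marked points alone, and we check there that it is nef. Denoting strict transforms by a tilde, we have
\[
N\equiv\widetilde\Delta_0+\varepsilon\widetilde\Gamma'+\widetilde\Gamma''+(2l-1)\Delta+(2m-\varepsilon)\Gamma .
\]
The last two terms are nef. The numbers
\[
N\widetilde\Delta_0=2m+1-n-2\varepsilon,\qquad N\widetilde\Gamma'=2l-2\varepsilon,\qquad N\widetilde\Gamma''=2l-s
\]
are nonnegative. Hence $N$ is nef, and so is $K_X$.

Since $(K_Y+L_1)\Delta=(K_Y+L_2)\Gamma=-1$, the classes $K_Y+L_1$ and $K_Y+L_2$ have no sections. Let $\phi(t)$ be the polynomial of degree $\nu$ that defines $\Phi$. The space $H^0(K_Y+L_3)$ consists of the polynomials of degree at most $l$ in $u$ and at most $m$ in $t$ that vanish on $\Phi\cap\Delta_0$. It has the basis
\begin{equation}\label{basis}
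u^it^j\quad(1\le i\le l,\ 0\le j\le m),\qquad \phi(t)\,t^j\quad(0\le j\le m-\nu).
\end{equation}
Proposition \ref{cover} now gives
\begin{equation}\label{inv1}
\begin{aligned}
K_X^2&=4l(2m+1)-n-4\varepsilon-s,\\
p_g(X)&=(l+1)(m+1)-\nu,\\
\chi(\mathcal O_X)&=(l+1)(m+1)-\nu+1 .
\end{aligned}
\end{equation}
In particular $q(X)=0$. Since $K_X$ is nef and $K_X^2>0$, the surface $X$ is minimal of general type.

\subsubsection{The canonical map}

We have $|K_X|=f^*|K_Y+L_3|+\frac12f^*D_3$. Because $m\ge1$ and $\nu\le m$, the basis (\ref{basis}) contains $u$, $ut$ and $\phi(t)$. Their ratios generate $\mathbb C(t,u)$, so $|K_Y+L_3|$ is birational. Therefore $\varphi_{|K_X|}$ is birationally equivalent to $f$. It has degree $4$ and is bidouble.

\subsubsection{Variations}\label{var1}

First let $p\ge4$ and $4p-6\le k\le 5p-3$. Write
\[
k-4p+4=3n-s,\qquad s\in\{0,1,2\},
\]
so that $0\le n\le p/3+1$. Choose $\varepsilon\in\{0,1\}$ such that $\nu=n+\varepsilon$ has the parity of $p$. Put $l=1$ and $m=(p+\nu-2)/2\ge1$. The conditions (\ref{cond}) become
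\[
n+\varepsilon\le p-2,\qquad 2n+\varepsilon\le p+1 .
\]
For $p\ge6$ they follow from $n\le p/3+1$. For $p=4$ the pair $(n,\varepsilon)$ is one of $(0,0),(1,1),(2,0)$, and for $p=5$ it is one of $(0,1),(1,0),(2,1)$. The conditions hold in these six cases too. By (\ref{inv1}),
\[
p_g(X)=p,\qquad K_X^2=4p-4+3n-s=k .
\]
This proves Theorem \ref{main} for $k\le 5p-3$.

Next fix $l\ge1$ and a real number $\lambda\in[0,2/3]$. Take $\varepsilon=s=0$ and $n=\lfloor\lambda m\rfloor$. Then (\ref{cond}) holds, and by (\ref{inv1})
\[
\lim_{m\to\infty}\frac{K_X^2}{\chi(\mathcal O_X)}=\frac{8l-\lambda}{l+1-\lambda}.
\]
As $\lambda$ varies, these limits fill the interval
\[
I_l=\left[\frac{8l}{l+1},\ \frac{24l-2}{3l+1}\right].
\]
The intervals $I_l$ and $I_{l+1}$ overlap, since
\[
(24l-2)(l+2)-8(l+1)(3l+1)=14l-12>0 .
\]
Hence their union over all $l\ge 1$ is $[4,8)$. The choice $n=\varepsilon=s=0$ and $l=m\to\infty$ gives the limit $8$. So every number in $[4,8]$ is a limit slope of surfaces with bidouble canonical map.

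\subsection{Construction 2}\label{C2}

This construction gives the upper range of Theorem \ref{main}. For generalities on quotients of products of curves see \cite{BP}. An action of $S_3$ on a curve of genus $3$ with elliptic quotient, as below, also appears in the work of Mistretta and Polizzi \cite{MiP} on surfaces with $p_g=q=1$.

\subsubsection{Construction and computation of invariants}

Let $p\ge4$ and $5p-2\le k\le 8p-6$, so that $6\le 8p-k\le 3p+2$. Let $e\in\{0,1,2\}$ be the residue of $8p-k$ modulo $3$, and define integers $c$ and $a$ by
\begin{equation}\label{par}
8p-k=3c+4e,\qquad a=2(p+1-c)-e .
\end{equation}
Then $c\ge0$ and $c+e=\lfloor(8p-k)/3\rfloor\le p$. It follows that $a\ge2$, and that $r=a+2-e=2(p+2-c-e)$ is even and at least $4$.

Let $F$ be the curve $y^2=x(x^6+1)$, of genus $3$, and let $\zeta$ be a primitive cube root of unity. The automorphisms
\[
\rho(x,y)=(\zeta x,\zeta^2y),\qquad \sigma(x,y)=(1/x,-y/x^4),\qquad h(x,y)=(x,-y)
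\]
generate a group $G=S_3\times\langle h\rangle$ of order $12$, where $S_3=\langle\rho,\sigma\rangle$. On the basis $\eta_j=x^jdx/y$ $(j=0,1,2)$ of $H^0(K_F)$ they act by
\begin{equation}\label{action}
\rho^*\eta_j=\zeta^{j-1}\eta_j,\qquad\sigma^*\eta_j=\eta_{2-j},\qquad h^*\eta_j=-\eta_j .
\end{equation}
The involutions $\sigma$, $\sigma h$, $h$ have $0$, $4$, $8$ fixed points respectively. The element $\rho$ fixes only the two points over $x=0,\infty$. It acts on the local coordinates $y$ and $y/x^4$ at these points by $\zeta^2$ and $\zeta$. By (\ref{action}), the curve $F/\langle\rho\rangle$ is elliptic.

Choose transpositions $s_1,\dots,s_{r-1}\in S_3$ with $s_1\ne s_2$, and define $s_r$ by $s_1\cdots s_r\rho^c=1$. Since $r$ is even, $s_r$ is a transposition. The sequence
\[
s_1,\dots,s_a,\quad s_{a+1}h,\dots,s_rh,\quad \underbrace{h,\dots,h}_{e},\quad\underbrace{\rho,\dots,\rho}_{c}
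\]
has exactly two terms outside $S_3$, has product $1$, and generates $G$. By the Riemann existence theorem it is the sequence of local monodromies of a connected $G$-cover $\pi\colon C\to\mathbb P^1$. The Hurwitz formula gives
\begin{equation}\label{genus}
2g(C)-2=6a+8c-12 .
\end{equation}
The curve $C/S_3$ is a double cover of $\mathbb P^1$ with two branch points, so it is rational.

Let $T=(C\times F)/G$ be the quotient by the diagonal action, let $\mu\colon X\to T$ be its minimal resolution, and let $t\colon X\to C/G=\mathbb P^1$ be the induced fibration. Over each of the $c$ branch points of order $3$, the surface $T$ has one singular point of type $\frac13(1,1)$ and one of type $A_2$. Its other singular points are nodes. Hence, numerically,
\[
K_X=\mu^*K_T-\frac13\sum_{i=1}^cZ_i,
\]
where the $Z_i$ are disjoint $(-3)$-curves. The quotient map $C\times F\to T$ is unramified in codimension $1$. Thus, by (\ref{par}) and (\ref{genus}),
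\[
K_X^2=\frac{8(2g(C)-2)}{12}-\frac c3=4a+5c-8=k .
\]

We show that $X$ is minimal. Let $\Theta$ be the class of a fibre of $t$, and let $\Theta_i$ be the fibre containing $Z_i$. Put $\kappa=(2g(C)-2)/12=a/2+2c/3-1$. The class $\mu^*K_T-\kappa\Theta$ is nef, since it comes from a class on $T$ whose pullback to $C\times F$ is the pullback of $K_F$. Numerically,
\[
K_X=(\mu^*K_T-\kappa\Theta)+\Big(\kappa-\frac c3\Big)\Theta+\frac13\sum_{i=1}^c(\Theta_i-Z_i),
\]
and $\kappa\ge c/3$ because $a\ge 2$. So a $(-1)$-curve would be a component of some $\Theta_i$. But the components of $\Theta_i$ are $Z_i$, two $(-2)$-curves and the elliptic curve $F/\langle\rho\rangle$. Hence $X$ has no $(-1)$-curves.

The holomorphic forms on $X$ are the $G$-invariant holomorphic forms on $C\times F$ (see \cite{Fr}). As $C/G$ and $F/G$ are rational, $q(X)=0$. Let $\sum\alpha_j\wedge\eta_j$ be an invariant $2$-form, with $\alpha_j\in H^0(K_C)$. By (\ref{action}) the form $\alpha_1$ is $S_3$-invariant, so it vanishes because $C/S_3$ is rational. Using (\ref{action}) again, we see that $H^0(K_X)$ consists of the forms
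\begin{equation}\label{forms}
\omega_\alpha=\alpha\wedge\eta_0+\sigma^*\alpha\wedge\eta_2,\qquad\alpha\in W,
\end{equation}
where
\[
W=\{\alpha\in H^0(K_C):\ h^*\alpha=-\alpha,\ \rho^*\alpha=\zeta\alpha\}.
\]

The representation $V=\langle\eta_0,\eta_2\rangle$ is the only irreducible representation of $G$ containing this character of $\langle\rho,h\rangle$, and it contains it once. Since $V$ is real, $2\dim W$ is the multiplicity of $V$ in $H^1(C,\mathbb C)$. By the Lefschetz formula this multiplicity is $-2\dim V+\sum\operatorname{codim}V^{g}$, where $g$ runs over the sequence of local monodromies. The codimension is $1$ for $\sigma$ and $\sigma h$, and $2$ for $\rho$ and $h$. Therefore
\[
2p_g(X)=-4+a+(2-e)+2e+2c=2p .
\]
So $X$ is a minimal surface of general type with $p_g(X)=p$, $q(X)=0$ and $K_X^2=k$.

\subsubsection{The canonical map}

The conditions defining $W$ also define an eigensheaf $\mathcal W\subset\pi_*\omega_C$, with $H^0(\mathcal W)=W$. It has rank $2$, the index of $\langle\rho,h\rangle$ in $G$. Write
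\[
\mathcal W=\mathcal O_{\mathbb P^1}(m_1)\oplus\mathcal O_{\mathbb P^1}(m_2),\qquad m_1\ge m_2 .
\]

We claim that $m_2\ge0$. Otherwise $m_1=p-1$. Then some nonzero $\alpha\in W$ vanishes to order at least $p-1$ at each of the $12$ points of an unramified fibre of $\pi$. The same is true of $\beta=\alpha+\sigma^*\alpha$. This form is nonzero, because its two terms lie in different eigenspaces of $\rho$. Being $\sigma$-invariant, $\beta$ also vanishes at the fixed points of $\sigma$ on $C$. There are two of these over each of the first $a$ branch points. By (\ref{genus}),
\[
12(p-1)+2a\le 6a+8c-12 .
\]
By (\ref{par}) this says that $p\le 2-e$, a contradiction. The claim is proved.

Thus $W$ has a basis
\[
t^i\alpha\quad(0\le i\le m_1),\qquad t^j\alpha'\quad(0\le j\le m_2),
\]
with $\alpha,\alpha'$ linearly independent over $\mathbb C(t)$. Moreover $m_1\ge1$, since $m_1+m_2+2=p$. By (\ref{forms}), the function field of the canonical image is $\mathbb C(t,w)$, where
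\[
w=\frac{\omega_{\alpha'}}{\omega_\alpha}=\frac{\alpha'+x^2\sigma^*\alpha'}{\alpha+x^2\sigma^*\alpha}.
\]
We have $\alpha'\,\sigma^*\alpha\neq\alpha\,\sigma^*\alpha'$. Indeed, otherwise the function $\alpha'/\alpha$ would be invariant under $\sigma$, hence under $G$, and would lie in $\mathbb C(t)$. So on a general fibre $F$ of $t$, the function $w$ is a nonconstant fractional linear function of $x^2$. Since $x^2$ has degree $4$ on $F$, we get $[\mathbb C(X):\mathbb C(t,w)]=4$.

The canonical map of $X$ therefore has degree $4$. Together with Section \ref{var1}, this proves Theorem \ref{main}. \qed

\section{The upper bound}\label{upper}

We need a nonvanishing statement. Its proof is the usual multiplier ideal argument at a general point, as in \cite[Chapter 10]{La}. We use Nadel's theorem \cite[Theorem 9.4.8]{La}: if $L$ is a divisor and $A$ is an effective $\mathbb Q$-divisor on a smooth projective surface $Y$, and $L-A$ is nef and big, then
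\[
H^1\big(\mathcal O_Y(K_Y+L)\otimes\mathcal J(A)\big)=0 .
\]
On a surface $\mathcal J(A)$ has finite colength in $\mathcal O_Y(-\lfloor A\rfloor)$, so it follows that
\begin{equation}\label{van}
H^1(K_Y+L-\lfloor A\rfloor)=0 .
\end{equation}

\begin{Lemma}\label{nonvan}
Let $Y$ be a smooth projective surface with $p_g(Y)>0$, and let $B\equiv2L$ be a smooth divisor on $Y$. If a component $B_0$ of $B$ has $B_0^2>16$, then $H^0(K_Y+L)\ne0$.
\end{Lemma}

\begin{proof}
Put $P=\frac12B_0$ and $B'=B-B_0$. Then $P$ is nef, $P^2>4$, and $L$ is numerically equivalent to $P+\frac12B'$. Since $Y$ is not uniruled, it contains at most countably many rational curves. By the index theorem, only finitely many irreducible curves are orthogonal to $P$. Choose a point $z\notin B$ lying on none of these curves.

Since $P^2>4$, the Riemann--Roch theorem gives an effective $\mathbb Q$-divisor $A_0$ with $\operatorname{mult}_zA_0\ge2$ that is numerically equivalent to $\lambda P$ for some $\lambda<1$. Put $A=A_0+\frac12B'$. Then $L-A$ is nef and big, and $z$ lies in the zero scheme of $\mathcal J(A)$ by \cite[Proposition 9.3.2]{La}. If $z$ is an isolated point of this scheme, Nadel's theorem gives a section of $K_Y+L$ that does not vanish at $z$.

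Otherwise some irreducible curve $C$ through $z$ has coefficient at least $1$ in $A$, hence in $A_0$. After multiplying $A_0$ by a positive rational number at most $1$, we may assume that this coefficient is exactly $1$. Put $M=L-\lfloor A\rfloor$. The curve $C$ is not a component of $A-\lfloor A\rfloor$, so
\[
MC\ge(L-A)C=(1-\lambda)PC>0 .
\]
As $C$ is not rational, $h^0(\omega_C(M))\ge p_a(C)-1+MC>0$. By (\ref{van}), the sections of $\omega_C(M)$ lift to sections of $K_Y+M+C$. Since $C\le\lfloor A\rfloor$, we conclude that $H^0(K_Y+L)\ne0$.
\end{proof}

\begin{Proposition}\label{sympl}
Let $X$ be a minimal surface of general type with $p_g(X)>0$. If $X$ has an involution $\iota$ acting trivially on $H^0(K_X)$, then
\[
K_X^2\le8\chi(\mathcal O_X)+8 .
\]
\end{Proposition}

\begin{proof}
The fixed locus of $\iota$ consists of a smooth curve $R$, possibly empty or disconnected, and finitely many isolated points. Let $H^+\subset H^2(X,\mathbb R)$ be spanned by an invariant K\"ahler class and the real parts of the holomorphic $2$-forms. It is a maximal positive definite subspace, and $\iota$ acts trivially on it. Let $H^-$ be its orthogonal complement. The $G$-signature theorem \cite[Proposition 6.15]{AS} states that
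\[
\operatorname{tr}(\iota|H^+)-\operatorname{tr}(\iota|H^-)=R^2 .
\]
Hence
\[
K_X^2-8\chi(\mathcal O_X)=\dim H^+-\dim H^-\le R^2 .
\]

Suppose that $R^2>8$. The components of $R$ are disjoint, so by the index theorem at most one of them has positive self-intersection. Thus some component $R_0$ has $R_0^2>8$. Blow up the isolated fixed points and take the quotient by $\iota$. We obtain a double cover of a smooth surface $Y$, branched on a smooth divisor $B\equiv2L$. The image $B_0$ of $R_0$ has $B_0^2=2R_0^2>16$.

The invariant and anti-invariant parts of $H^0(K_X)$ are $H^0(K_Y)$ and $H^0(K_Y+L)$. So $p_g(Y)>0$ and $H^0(K_Y+L)=0$, which contradicts Lemma \ref{nonvan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slopes}]
Suppose that the canonical map of $X$ is bidouble. Since $X$ is minimal of general type, the Galois group $\mathbb Z_2^2$ acts biregularly on it. The group fixes the canonical image pointwise, and this image is irreducible and nondegenerate. Hence the group acts on $H^0(K_X)$ through a single character. The kernel of this character contains an involution, so $K_X^2\le8\chi(\mathcal O_X)+8$ by Proposition \ref{sympl}.

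Together with (\ref{bounds}), this shows that all limit slopes lie in $[4,8]$. By Section \ref{var1}, every number in $[4,8]$ occurs.
\end{proof}

\end{document}
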